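\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newenvironment{proofclaim}{\medskip\noindent{\it Proof of the claim.}}{\hfill$\blacksquare$\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\val}{val}

\title{Ramsey numbers of multiple copies of a graph in any number of colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
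Burr, Erd\H{o}s and Spencer determined the $2$-colour Ramsey number of $mH$, the union of $m$ disjoint copies of a graph $H$, for large $m$. For $r$ colours, Freschi, Martin and Treglown determined this number up to an additive constant when $r=3$ or $\chi(H)\ge r$, and Liu, Turevskii, Wang and Yan determined it up to $o(m)$ in general. We determine it up to an additive constant for \emph{all} $r$ and $H$. The constant is at most exponential in $|H|$, which is best possible.

We also obtain exact results. The Ramsey number is a linear function of $m$ plus a periodic one as soon as $m\ge 2^{|H|^{O_r(1)}}$. More generally, for any graphs or uniform hypergraphs with components of bounded size, the multi-colour Ramsey problem has an exactly extremal colouring which is a blow-up with boundedly many classes.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Ramsey numbers of multiple copies of a graph}
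The \emph{Ramsey number} $R(F_1,\dots,F_r)$ is the least $n$ such that every colouring of the edges of $K_n$ with colours $1,\dots,r$ contains, for some $i$, a copy of $F_i$ in colour $i$. When all the $F_i$ equal $F$ we write $R_r(F)$. Exact values are rare. One general source of them is the family of graphs $mH$, consisting of $m$ vertex-disjoint copies of a fixed graph $H$. Below, $|H|$ is the order of $H$ and $\alpha(H)$ its independence number.

\begin{theorem}[Burr, Erd\H{o}s and Spencer~\cite{BES}]\label{thm:BES}
If $H$ has no isolated vertices, then there are $C$ and $m_0$ such that $R_2(mH)=(2|H|-\alpha(H))m+C$ for all $m\ge m_0$.
\end{theorem}

The same paper determines $R(m_1H_1,m_2H_2)$ up to an additive constant. Burr~\cite{Burr} showed that $m_0$ can be taken triple exponential in $|H|$. Buci\'c and Sudakov~\cite{BS} improved this to $2^{O(|H|)}$, and proved that in this range
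\begin{equation}\label{eq:BS}
R_2(mK_h)=(2h-1)m+R_2(K_{h-1})-2.
\end{equation}

\subsubsection{The multi-colour case}
With more colours, the natural candidates for extremal colourings are the following.

\begin{define}\label{def:template}
A \emph{template} $T$ on $[q]$ assigns a colour from $[r]$ to each $2$-element multiset of $[q]$. For non-negative integers $x=(x_1,\dots,x_q)$, the \emph{blow-up} $T(x)$ is the complete graph with vertex classes of sizes $x_1,\dots,x_q$ in which each edge has the colour of the multiset of classes containing its vertices. Let $f_r(m,H)$ be the largest order of a blow-up with at most $r$ classes and no monochromatic $mH$.
\end{define}

Freschi, Martin and Treglown~\cite{FMT} proved that $R_r(mH)-f_r(m,H)$ is bounded when $r=3$, when $\chi(H)\ge r$, and when $H$ has no bipartite component. Independently, Liu, Turevskii, Wang and Yan~\cite{LTWY} proved that the difference is $o(m)$ for all $r$ and $H$, and suggested that exact results might be within reach. Our first theorem gives a bounded difference in all cases.

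\begin{theorem}\label{thm:constant}
For every $r\ge2$ there is $D=D(r)$ such that, for every graph $H$ with at least one edge and every $m\in\N$,
$$f_r(m,H)<R_r(mH)\le f_r(m,H)+2^{D|H|}.$$
\end{theorem}

For every $r$ this is best possible up to the value of $D$: for $H=K_h$ and large $m$ the difference is at least $2^{(h-1)/2}$ (see Section~\ref{sec:examples}).

Theorem~\ref{thm:BES} is an exact statement, and its literal extension to more colours is false. Indeed, we will see that $R_3(mK_{1,4})$ grows like $15m/2$, so it is not eventually linear. The correct extension allows a periodic term.

\begin{theorem}\label{thm:periodic}
For every $r\ge2$ there is $D=D(r)$ such that the following holds. For every graph $H$ without isolated vertices there are a rational $c$ and a positive integer $L\le|H|^D$ with
$$R_r((m+L)H)=R_r(mH)+cL\qquad\text{for all }m\ge2^{|H|^D}.$$
\end{theorem}

Thus $R_r(mH)=cm+C(m\bmod L)$ in this range. The slope $c$ is the optimum of finitely many linear programs, as in~\cite{LTWY}. For cliques the proof gives an analogue of~\eqref{eq:BS}. Let $\rho_r(h)$ be the largest order of an $r$-edge-coloured complete graph which has no monochromatic $K_h$ and has distinct vertices $v_1,\dots,v_r$ such that $v_i$ lies in no edge of colour $i$.

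\begin{corollary}\label{cor:cliques}
If $r,h\ge3$ and $m\ge2^{h^D}$, where $D=D(r)$, then $R_r(mK_h)=rhm-2r+\rho_r(h)+1$. In particular, $R_3(mK_3)=9m$ for large $m$.
\end{corollary}

\noindent\textbf{Remark.}
We do not know whether the threshold in Theorem~\ref{thm:periodic} can be lowered to $2^{D|H|}$, as it can for $r=2$ by~\cite{BS}. Corollary~\ref{cor:cliques} is included as an illustration. It may overlap with special cases studied by Loo (see the references in~\cite{LTWY}), whose work we have not seen.

\subsection{Graphs and hypergraphs with bounded components}
Our method allows different graphs in different colours, and it applies to $k$-uniform hypergraphs ($k$-graphs). Templates for $k$-graphs are defined as before, using $k$-element multisets. Call a colouring \emph{good} for $(F_1,\dots,F_r)$ if it has no copy of $F_i$ in colour $i$ for any $i$. Let $f(F_1,\dots,F_r)$ be the largest order of a good blow-up with at most $r$ classes.

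\begin{theorem}\label{thm:general}
For all $k,r,h\ge2$ there is $K$ such that the following holds. Let $F_1,\dots,F_r$ be $k$-graphs, each with at least one edge and with no component on more than $h$ vertices.
\begin{itemize}
\item[(i)] We have $f(F_1,\dots,F_r)<R(F_1,\dots,F_r)\le f(F_1,\dots,F_r)+K$. If $k=2$ and each $F_i$ is a disjoint union of copies of at most $t$ different graphs of order at most $h$, then $K$ may be replaced here by $2^{Dh}$, where $D=D(r,t)$.
\item[(ii)] There is a good blow-up with at most $K$ classes and exactly $R(F_1,\dots,F_r)-1$ vertices.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:constant} is a special case of (i), with $t=1$. Part (ii) has no error term and assumes nothing about the numbers of components. Whether a blow-up with $K$ classes contains $F_i$ is decided by a bounded system of linear inequalities over the integers. So (ii) shows that the Ramsey number is a Presburger-definable, that is, semilinear~\cite{GS}, function of the multiplicities of the components. For matchings an explicit formula is known, by Cockayne and Lorimer~\cite{CL} for graphs and by Alon, Frankl and Lov\'asz~\cite{AFL} for hypergraphs. For other two-colour hypergraph results see~\cite{OR}.

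\smallskip
\noindent\textbf{Remark on the proofs.}
We induct by deleting a small piece that is efficiently tiled in every colour. This idea comes from~\cite{BES} and from the gadgets of~\cite{FMT}. From~\cite{LTWY} we take the combination of dual vertex weights, Carath\'eodory's theorem and a multipartite Ramsey argument. Extremal colourings made of large homogeneous parts and an exceptional set appear for two colours in~\cite{Burr,BS}.

There are three new ingredients. First, every optimal template is tight in \emph{all} colours (Lemma~\ref{lem:balance}), so every near-extremal colouring contains a piece that can be deleted without loss. Second, Lemma~\ref{lem:weights} replaces the regularity lemma at only polynomial cost. Third, we enlarge an extremal colouring around its exceptional set without losing extremality.

\smallskip
\noindent\textbf{Notation.}
Let $\N_0:=\N\cup\{0\}$. A \emph{colouring} is an $r$-edge-coloured complete $k$-graph. We write $\|x\|$ for the $\ell_1$-norm, $\one$ for the all-ones vector and $e_j$ for the $j$th unit vector. For a weight function $w$ we put $w(S):=\sum_{v\in S}w(v)$. Given disjoint vertex sets $U_1,\dots,U_q$, the \emph{profile} of $S\subseteq\bigcup_jU_j$ is the vector $(|S\cap U_j|)_j$. We say $T(x)$ \emph{appears in} $(U_1,\dots,U_q)$ if there is a copy of $T(x)$ whose $j$th class lies in $U_j$ for all $j$. Constants implicit in $O(\cdot)$ depend only on $k$, $r$ and the parameter $d$ of Section~\ref{sec:gadgets}, and never on $h$. The number of templates on $[r+1]$ is denoted by $\tau$.

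\smallskip
\noindent\textbf{Organisation of the paper.}
Section~\ref{sec:tools} contains the tools we need. Gadgets are introduced in Section~\ref{sec:gadgets} and located in near-extremal colourings in Section~\ref{sec:finding}. Theorems~\ref{thm:constant} and~\ref{thm:general} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:periodic} in Section~\ref{sec:periodic}. Section~\ref{sec:examples} treats cliques and stars.

\section{Useful tools}\label{sec:tools}
\subsection{Linear programming}
We use duality, Farkas' lemma, Carath\'eodory's theorem and the following consequence of Cramer's rule; see~\cite{Sch}.

\begin{fact}\label{fact:cramer}
Consider a polyhedron defined, in non-negative variables, by linear constraints whose coefficients and constant terms are integers of absolute value at most $B$. Suppose that there are at most $t$ variables, or at most $t$ constraints besides non-negativity. Then each vertex has at most $t$ non-zero coordinates. These can be written over a common denominator, with numerators and denominator at most $t!B^t$.
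\end{fact}

\subsection{The Steinitz lemma}
Grinberg and Sevast'yanov~\cite{GrS} proved that, for any norm on $\R^q$, finitely many vectors of norm at most $1$ with sum zero can be ordered so that every partial sum has norm at most $q$. We need two consequences. The second is an argument familiar from integer programming~\cite{EW}.

\begin{lemma}\label{lem:steinitz}
Let $x\in\N^q$. Consider a finite list of non-zero vectors $p\in\N_0^q$ with $\|p\|\le h$ whose sum is an integer multiple of $x$.
\begin{itemize}
\item[(i)] The list can be ordered so that every partial sum $\sigma$ differs from $(\|\sigma\|/\|x\|)x$ by at most $qh$ in each coordinate.
\item[(ii)] The list can be split into groups of at most $\Lambda:=(\|x\|+2qh+1)^q$ vectors, each group summing to an integer multiple of $x$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), apply the quoted result in the maximum norm to the vectors $p-(\|p\|/\|x\|)x$. In the resulting order, the partial sums lie in at most $\Lambda$ classes modulo $\mathbb Zx$. If the list is longer than $\Lambda$, two of the first $\Lambda+1$ partial sums are congruent, and the vectors between them form a group. Remove this group and repeat.
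\end{proof}

\subsection{Multipartite Ramsey theorems}
The next fact follows by repeated application of the product Ramsey theorem~\cite{GRS}.

\begin{fact}\label{fact:ramsey}
For all $q,b,e$ there is $N$ with the following property. Let $E,U_1,\dots,U_q$ be disjoint vertex sets in a colouring, with $|E|\le e$ and $|U_j|\ge N$. Then there are $b$-sets $U'_j\subseteq U_j$ such that the colour of an edge in $E\cup\bigcup_jU_j'$ depends only on its intersection with $E$ and on the sizes of its intersections with the $U'_j$.
\end{fact}

Let $\Ram_q(b)$ be the least such $N$ for $e=0$, and let $\Ram(b):=\max_{q\le r+1}\Ram_q(b)$. For $k=2$ the classical bound is $\Ram_1(b)\le r^{rb}$.

\begin{lemma}\label{lem:robust}
Let $q\le r+1$, $K\in\N$ and $N_0\ge\Ram_q(b)$. Let $U_1,\dots,U_q$ be disjoint sets of size at least $K^\tau N_0$ in a colouring. Then there are a template $T$, an integer $N\ge N_0$ and sets $V_j\subseteq U_j$ of size $KN$ such that $T(b\one)$ appears in every choice of $N$-subsets of $V_1,\dots,V_q$.
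\end{lemma}
\begin{proof}
Suppose not. Start with subsets of size $K^\tau N_0$. For each template $T$ in turn, pass to subsets that are $K$ times smaller and in which $T(b\one)$ does not appear. The final sets contradict $N_0\ge\Ram_q(b)$.
\end{proof}

\subsection{Dependent random choice}
We use the following variant of a standard lemma; see~\cite{FS}.

\begin{lemma}\label{lem:drc}
Let $U_1,\dots,U_q$ be disjoint $n$-sets, and let $\Gamma(y)$ be a set for each $y$ in a finite set $\Omega$. Suppose that the average of $\prod_j(|\Gamma(y)\cap U_j|/n)$ over $y\in\Omega$ is at least $\delta>0$. Then for every $\Delta\in\N$ there are $U_j'\subseteq U_j$ of size at least $\delta^\Delta n/2$ such that each set of at most $\Delta$ vertices of $\bigcup_jU_j'$ lies in $\Gamma(y)$ for at least $\frac{\delta}{4(qn+1)}|\Omega|$ elements $y$.
\end{lemma}
\begin{proof}
Choose $y_1,\dots,y_\Delta\in\Omega$ uniformly and independently. Put $U'_j:=U_j\cap\bigcap_s\Gamma(y_s)$ and $X:=\prod_j(|U_j'|/n)$. By convexity $\mathbb EX\ge\delta^\Delta$. As $X\le 1$, we have $X\ge\delta^\Delta/2$ with probability at least $\delta^\Delta/2$. There are at most $(qn+1)^\Delta$ sets of at most $\Delta$ vertices. Hence the probability that $\bigcup_jU'_j$ contains a set violating the conclusion is at most $(\delta/4)^\Delta<\delta^\Delta/2$.
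\end{proof}

\begin{lemma}\label{lem:embed}
Let $k=2$ and $q\le r+1$. There is $D_q=O(1)$ such that the following holds for all integers $\Delta\ge1$ and $Q\ge2^\Delta$. Given disjoint sets $U_1,\dots,U_q$ of size at least $Q^{D_q}$ in a colouring, there are a template $T$ and sets $V_j\subseteq U_j$ with the following property. For every $j$, every $S\subseteq V_1\cup\dots\cup V_{j-1}$ with $|S|\le\Delta$, and every set $Z$ with $|Z|\le Q$, there is a $\Delta$-set $Y\subseteq V_j\setminus Z$ such that all edges inside $Y$ and between $Y$ and $S$ are coloured according to $T$.

In particular, $\Ram(b)\le2^{O(b)}$ when $k=2$.
\end{lemma}
\begin{proof}
We use induction on $q$, with $D_0:=1$. Put $n:=2r^{q\Delta}Q^{D_{q-1}}$ and $K:=8r^q(qn+1)$, and shrink $U_1,\dots,U_{q-1}$ to size $n$. Apply Lemma~\ref{lem:robust} to the single set $U_q$, with $N_0:=\max\{Q,r^{r\Delta}\}$. This requires only $|U_q|\ge Q^{O(1)}$. We obtain a colour $c_q$ and a set $V_q$ of size $KN$, where $N\ge Q$, in which every $N$-set contains a $K_\Delta$ of colour $c_q$. If $q=1$ we are done.

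Otherwise, given colours $c_1,\dots,c_{q-1}$ and $y\in V_q$, let $\Gamma(y)$ consist of the vertices of each $U_j$, $j<q$, that are joined to $y$ in colour $c_j$. By the pigeonhole principle, for some choice of colours Lemma~\ref{lem:drc} applies with $\Omega=V_q$ and $\delta=r^{-q}$. It gives sets $U'_j$ of size at least $Q^{D_{q-1}}$ such that any at most $\Delta$ vertices of their union have at least $2N$ common neighbours in $V_q$ in the prescribed colours. At least $N$ of these lie outside any given $Z$. Now apply induction to $U'_1,\dots,U'_{q-1}$, and extend the template by $T(jq):=c_j$ for $j\le q$.

For the last statement take $\Delta=qb$ and $Q=2^\Delta$, and choose the classes of $T(b\one)$ one at a time.
\end{proof}

\section{Gadgets}\label{sec:gadgets}
We work in the following setting. Let $H_1,\dots,H_d$ be non-empty $k$-graphs without isolated vertices, each of order at most $h$. Let $I_1,\dots,I_r$ be a partition of $[d]$ into non-empty sets. For $\m\in\N_0^d$, let $F_i(\m)$ be the disjoint union of the $m_aH_a$ with $a\in I_i$.

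A colouring is \emph{$\m$-free} if it is good for $(F_1(\m+\one),\dots,F_r(\m+\one))$. Let $g(\m)$ be the largest order of an $\m$-free colouring, so that $g(\m)+1$ is the corresponding Ramsey number.

\subsection{Covers and a Ramsey lower bound}
Let $T$ be a template on $[q]$ and let $a\in I_i$. We call $p\in\N_0^q$ an \emph{$a$-profile} of $T$ if $T(p)$ has a spanning copy of $H_a$ in colour $i$.

\begin{define}[Cover]
An \emph{$i$-cover} of $T$ is a pair $(w,\lambda)$, where $w\in[0,1]^q$ and $\lambda\in\R_{\ge0}^d$ is supported on $I_i$ with $\|\lambda\|=1$, such that $w\cdot p\ge\lambda_a$ for every $a\in I_i$ and every $a$-profile $p$. A \emph{cover} $W=(w_i,\lambda_i)_{i\in[r]}$ consists of an $i$-cover for each $i$. For $\m\in\R_{\ge0}^d$ put
\begin{equation}\label{eq:LP}
\phi_W(\m):=\max\bigl\{\|x\|: x\in\R_{\ge0}^q,\ w_i\cdot x\le\lambda_i\cdot\m\text{ for all }i\in[r]\bigr\}.
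\end{equation}
Let $\phi(\m)$ be the supremum of $\phi_W(\m)$ over all covers of all templates, with any number of classes.
\end{define}

The restriction of a cover to some of the classes is a cover of the restricted template. Also $\phi(t\m)=t\phi(\m)$ for $t\ge0$.

\begin{proposition}\label{prop:bounds}
We have $\max_am_a\le\phi(\m)\le dh\|\m\|$. If $\m\in\N_0^d$, then some $\m$-free blow-up with at most $r$ classes has at least $\phi(\m)-r$ vertices, and $g(\m)\le h(\|\m\|+d)+\Ram(h)$.
\end{proposition}
\begin{proof}
For $a\in I_i$, take one class of colour $i$, with $w_i=1$, $\lambda_i=e_a$, and $w_{i'}=0$ for $i'\ne i$. This gives $\phi(\m)\ge m_a$. In any template, if class $j$ has colour $i$ inside it, then $|H_a|e_j$ is an $a$-profile for all $a\in I_i$. So the $j$th entry of $w_i$ is at least $1/(dh)$, and every feasible $x$ satisfies $\|x\|\le dh\sum_iw_i\cdot x\le dh\|\m\|$.

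The program~\eqref{eq:LP} has an optimal solution $x$ with at most $r$ non-zero entries. The blow-up $T(\lfloor x\rfloor)$ is $\m$-free, since a copy of $F_i(\m+\one)$ in colour $i$ would have $w_i$-weight at least $\lambda_i\cdot\m+1$.

Finally, all but at most $\Ram(h)$ vertices of any colouring can be covered by disjoint monochromatic cliques of order $h$. In an $\m$-free colouring, fewer than $\sum_{a\in I_i}(m_a+1)$ of these have colour $i$.
\end{proof}

Call a cover \emph{basic} if $q\le r+1$ and each $(w_i,\lambda_i)$ is rational with a common denominator at most $(r+1+d)!\,h^{r+1+d}$. There are finitely many basic covers, and $\phi$ is the maximum of $\phi_W$ over them. Indeed, given any cover, restrict it to the support of an optimal $x$ with at most $r$ non-zero entries. Then replace each $(w_i,\lambda_i)$ by a vertex of the polytope of $i$-covers that minimises $w\cdot x-\lambda\cdot\m$. The vector $x$ stays feasible, and the new cover is basic by Fact~\ref{fact:cramer}.

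\begin{proposition}\label{prop:frames}
There is $M$ with $d\le M\le h^{O(1)}$ such that the following hold.
\begin{itemize}
\item[(i)] If $W$ is basic and $t\ge0$, then $\phi_W(\m+t\one)\le\phi_W(\m)+Mt$.
\item[(ii)] If $W$ is basic and $u\in\N_0^d$, then $\phi_W(u)=\phi(u)$ or $\phi_W(u)\le\phi(u)-1/M$.
\item[(iii)] Call $(u_1,\dots,u_d)$ a \emph{frame} if the $u_t\in\N_0^d$ are non-zero, not necessarily distinct, and of norm at most $M$, and if $\phi$ and all $\phi_W$ with $W$ basic are linear on the cone they generate. Then every $\m\in\R_{\ge0}^d$ equals $\sum_t\alpha_tu_t$ for some frame and some $\alpha_t\ge0$.
\end{itemize}
\end{proposition}
\begin{proof}
By duality, $\phi_W(\m)$ is the minimum of $\sum_iz_i\lambda_i\cdot\m$ over the vertices $z$ of $\{z\in\R_{\ge0}^r:\sum_iz_iw_i\ge\one\}$. So by Fact~\ref{fact:cramer} there is a finite set $\mathcal L$ of linear forms, whose coefficients are fractions with numerators and denominators at most $h^{O(1)}$, such that $\phi_W$ is a minimum of forms from $\mathcal L$ for every basic $W$. This gives (i) and (ii).

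The hyperplanes $\{\ell=\ell'\}$, for distinct $\ell,\ell'\in\mathcal L$, cut $\R_{\ge0}^d$ into closed polyhedral cones. On each cone the forms in $\mathcal L$ are totally ordered, so $\phi$ and all the $\phi_W$ are linear there. By Cramer's rule, the extreme rays of these cones are spanned by integer vectors of norm $h^{O(1)}$. Carath\'eodory's theorem now gives (iii).
\end{proof}

\subsection{Existence of gadgets}
The following definition is a variant of the notion introduced in~\cite{FMT}.

\begin{define}[Gadget]
For $u\in\N_0^d$, a \emph{$u$-gadget} is a colouring on exactly $\phi(u)$ vertices that contains $F_i(u)$ in colour $i$ for every $i\in[r]$.
\end{define}

A disjoint union of $L$ many $u$-gadgets, with any colours between them, is an $Lu$-gadget. The \emph{surplus} of an $\m$-free colouring $G$ is $|G|-\phi(\m)$. By Proposition~\ref{prop:bounds}, an extremal colouring has surplus at least $-r$. The next observation is immediate from the definitions.

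\begin{observation}\label{obs:remove}
Let $u,\m,\m-u\in\N_0^d$. Deleting a $u$-gadget from an $\m$-free colouring leaves an $(\m-u)$-free colouring. If $\m=\sum_t\alpha_tu_t$ for a frame, and $u=Lu_t$ with $L\le\alpha_t$, then the surplus does not change.
\end{observation}

We now show that optimal templates always yield gadgets. The reason is that slack in one colour could be used to add vertices at no cost in the other colours.

\begin{lemma}\label{lem:balance}
Let $W$ be a cover of a template $T$ on $[q]$, where $q\le r$. Let $u\in\N_0^d$ with $\|u\|\le h^{O(1)}$. Suppose that $x\in\N^q$ is feasible for $\phi_W(u)$ and that $\|x\|=\phi(u)$. Then $T(Lx)$ is an $Lu$-gadget for some positive integer $L\le h^{O(1)}$.
\end{lemma}
\begin{proof}
Fix $i\in[r]$. We claim that there are $y_{a,p}\ge0$, indexed by $a\in I_i$ and the $a$-profiles $p$, such that
\begin{equation}\label{eq:packing}
\sum_py_{a,p}\ge u_a\quad(a\in I_i)\qquad\text{and}\qquad\sum_{a,p}y_{a,p}\,p\le x.
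\end{equation}
If not, Farkas' lemma gives non-negative $w$ and $\lambda$, with $\lambda$ supported on $I_i$, such that $w\cdot p\ge\lambda_a$ for all $a$-profiles $p$ with $a\in I_i$, and $w\cdot x<\lambda\cdot u$. Scale so that $\|\lambda\|=1$, and then lower any entry of $w$ exceeding $1$ to $1$. Now $(w,\lambda)$ is an $i$-cover, and still $w\cdot x<\lambda\cdot u$.

Add a new class to $T$, and give colour $i$ to every multiset containing it. Extend $w$ by giving the new class weight $1$. For $i'\ne i$, extend $w_{i'}$ by giving it weight $0$. Since the $H_a$ have no isolated vertices, no copy of $H_a$ in colour $i'$ meets the new class. So we have a cover of the new template. For small $\eps>0$ the vector $(x,\eps)$ is feasible for this cover, which contradicts $\|x\|=\phi(u)$.

The system~\eqref{eq:packing} has at most $r+d$ constraints. By Fact~\ref{fact:cramer} it has a solution with common denominator $h^{O(1)}$. Let $L$ be the product of these denominators over all $i$. Then $T(Lx)$ contains, disjointly, $Ly_{a,p}$ copies of $H_a$ with profile $p$ for all $a\in I_i$ and $p$. So it contains $F_i(Lu)$ in colour $i$.
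\end{proof}

\section{Finding gadgets in near-extremal colourings}\label{sec:finding}
\subsection{Vertex weights without regularity}
The next lemma is an approximate duality theorem for \emph{integral} matchings in any hypergraph. It gives vertex weights whose total is close to the matching number, such that edges of weight less than $1$ can be avoided by shrinking sets by a polynomial factor. The proof uses a convex penalty, in the spirit of algorithms for fractional packing~\cite{PST}.

\begin{lemma}\label{lem:weights}
Let $s\ge h\ge3$ be integers. Let $\mathcal A$ be a family of non-empty subsets of a finite set $V$, each of size at most $h$, and let $\nu$ be its matching number. There is $w:V\to\{0,1/s,2/s,\dots,1\}$ with $w(V)\le(1+3h/s)\nu$ and the following property.

Let $N\in\N$, and let $C_1,\dots,C_q\subseteq V$ be disjoint sets of size at least $2hs^3N$ on which $w$ takes constant values $\omega_1,\dots,\omega_q$. If $p\in\N^q$ satisfies $\|p\|\le h$ and $p\cdot\omega<1$, then there are $N$-sets $C_j'\subseteq C_j$ containing no member of $\mathcal A$ with profile $p$.
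\end{lemma}
\begin{proof}
Put $b:=s^2+s$. A \emph{block} $B$ consists of $N\in\N$, a vector $p\in\N^q$ with $\|p\|\le h$ (for some $q$), and disjoint sets $B_1,\dots,B_q$ with $|B_j|=bsNp_j$, such that every choice of $N$-subsets of the $B_j$ contains a member of $\mathcal A$ with profile $p$. Put $\val(B):=bsN$, so that $B$ has at most $h\val(B)$ vertices.

Let $\psi(t):=\max\{0,t-s^2\}/s$. Consider the multisets $\mathcal B$ of blocks in which each vertex $v$ lies in $\deg(v)\le b$ blocks. Choose one that maximises
$$\sum_{B\in\mathcal B}\val(B)-\sum_{v\in V}\ \sum_{t=0}^{\deg(v)-1}\psi(t),$$
and put $w(v):=\psi(\deg(v))$.

Suppose that the stated property fails. Then any subsets $B_j\subseteq C_j$ of size $bsNp_j$ form a block $B$ with $w(B)<\val(B)$. Its vertices have weight less than $1$, so they have degree less than $b$. Adding $B$ to $\mathcal B$ increases the objective by $\val(B)-w(B)>0$, a contradiction.

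It remains to bound $w(V)$. Deleting a block $B\in\mathcal B$ cannot increase the objective, so
$$\val(B)\ge\sum_{v\in B}\psi(\deg(v)-1)\ge w(B)-h\val(B)/s.$$
Every vertex of positive weight has degree more than $s^2$. Writing $\Sigma:=\sum_{B\in\mathcal B}\val(B)$, we obtain
$$s^2w(V)\le\sum_{B\in\mathcal B}w(B)\le(1+h/s)\Sigma.$$
All degrees are at most $b$. So by Hall's theorem we can choose subsets $B_j^*\subseteq B_j$ of size $|B_j|/b=sNp_j$ that are pairwise disjoint over all $B\in\mathcal B$ and all $j$. From the sets $B^*_j$ of one block we can greedily take $(s-1)N$ disjoint members of $\mathcal A$, since at least $N$ vertices of each set remain at every step. Hence $\nu\ge(s-1)\Sigma/(bs)$, and
\[
w(V)\le\Bigl(1+\frac hs\Bigr)\frac{s+1}{s-1}\,\nu\le\Bigl(1+\frac{3h}s\Bigr)\nu.\qedhere
\]
\end{proof}

We next adapt this to several graphs $H_a$ in the same colour.

\begin{lemma}\label{lem:colourweights}
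For $0<\eps<1$ there is an integer $K\le(h/\eps)^{O(1)}$ such that the following holds. Let $G$ be $\m$-free with $n\ge K$ vertices, and let $i\in[r]$. There are $w:V(G)\to[0,1]$ taking at most $K$ values, and $\lambda\in\R^d_{\ge0}$ supported on $I_i$ with $\|\lambda\|=1$, such that
$$w(V(G))\le\lambda\cdot\m+\eps n$$
and the following property holds.

Let $N\in\N$, and let $C_1,\dots,C_q$ be disjoint sets of size at least $KN$ on which $w$ takes constant values $\omega_1,\dots,\omega_q$. If $a\in I_i$ and $p\in\N_0^q$ satisfy $\|p\|=|H_a|$ and $p\cdot\omega<\lambda_a$, then there are $N$-sets $C'_j\subseteq C_j$ containing no copy of $H_a$ in colour $i$ with profile $p$.
\end{lemma}
\begin{proof}
Put $s:=\lceil24(h+1)/\eps\rceil$, $K:=\lceil16d(h+1)s^3(s+1)/\eps\rceil$ and $\ell:=\lfloor\eps n\rfloor\ge\eps n/2$. For each $a\in I_i$ take a set $Y_a$ of $m_a+\ell$ new vertices. Let $\mathcal A$ consist of all sets formed by a copy of some $H_a$ in colour $i$ together with one vertex of $Y_a$. As $G$ is $\m$-free, every matching in $\mathcal A$ misses at least $\ell$ vertices of some $Y_a$. Thus $\nu\le\sum_a|Y_a|-\ell$, and also $\nu\le n$. Lemma~\ref{lem:weights}, with $h+1$ in place of $h$, gives a function $w'$ of total weight at most $\nu+\ell/4$.

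Let $1-\mu_a$ be the least value that $w'$ takes on at least $\ell/(4d(s+1))$ vertices of $Y_a$, and let $Y'_a\subseteq Y_a$ be the set where it is taken. Then $w'(Y_a)\ge(1-\mu_a)|Y_a|-\ell/(4d)$. Therefore
$$0\le w'(V(G))\le\sum_{a\in I_i}\mu_a(m_a+\ell)-\ell/2.$$
In particular $\mu\ne0$. Put $\lambda:=\mu/\|\mu\|$ and $w:=\min\{1,w'/\|\mu\|\}$. Then $w(V(G))\le\lambda\cdot\m+\ell$.

For the last property we may ignore those $j$ with $p_j=0$. For the others $\omega_j<1$, so $w'$ equals $\|\mu\|\omega_j$ on $C_j$. Since $n\ge KN$, we have $|Y'_a|\ge2(h+1)s^3N$. Since $\|\mu\|\,p\cdot\omega+1-\mu_a<1$, we may apply Lemma~\ref{lem:weights} to the sets $C_j$ and $Y_a'$ with the profile $(p,1)$.
\end{proof}

\subsection{The key lemma}
We now find large sets in which \emph{every} homogeneous blow-up of the right shape is a gadget.

\begin{lemma}\label{lem:key}
There is an integer $P\le h^{O(1)}$ such that the following holds. Let $\m=\sum_t\alpha_tu_t\in\N_0^d$ for a frame, with all $\alpha_t\ge0$. Let $\alpha$ be the largest coefficient and $u$ the corresponding vector, and suppose that $\alpha\ge P\Ram(h)$. Let $G$ be $\m$-free with surplus at least $-r$. Then there are $q\le r$, a positive integer $L\le P$, a vector $x\in\N^q$ with $x\ge h\one$ and $\|x\|\le P$, and disjoint vertex sets $U_1,\dots,U_q$ of size at least $\alpha/P$, such that
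\begin{center}
$T(x)$ is an $Lu$-gadget whenever $T(h\one)$ appears in $(U_1,\dots,U_q)$.
\end{center}
\end{lemma}
\begin{proof}
Put $n:=|G|$ and $\eps:=1/(8d^2hM^3)$, and let $K$ be as in Lemma~\ref{lem:colourweights}. We take $P$ to be a sufficiently large power of $h$. By Proposition~\ref{prop:bounds}, $\alpha\le\phi(\m)\le d^2hM\alpha$, and so $n\ge\alpha/2$.

Apply Lemma~\ref{lem:colourweights} to each colour $i$, obtaining a weight function and a vector $\tilde\lambda_i$. Partition $V(G)$ into at most $K^r$ sets according to the $r$ weights of a vertex, and discard the sets of size less than $\eps n/K^r$. By Carath\'eodory's theorem, the average weight vector of the remaining vertices is a convex combination of the weight vectors of $q'\le r+1$ of the remaining sets, say $C_1,\dots,C_{q'}$. Let $\tilde w_i\in[0,1]^{q'}$ list their weights in colour $i$, and put $\m':=\m+\eps n\one$. We obtain $\tilde x\in\R_{\ge0}^{q'}$ with
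\begin{equation}\label{eq:approx}
\|\tilde x\|\ge(1-\eps)n\qquad\text{and}\qquad\tilde w_i\cdot\tilde x\le\tilde\lambda_i\cdot\m'\quad(i\in[r]).
\end{equation}
For $a\in I_i$, call $p\in\N_0^{q'}$ \emph{$a$-heavy} if $\|p\|=|H_a|$ and $\tilde w_i\cdot p\ge(\tilde\lambda_i)_a$. We view vectors indexed by $J\subseteq[q']$ as padded with zeros.

\begin{claim}\label{claim:clean}
For each non-empty $J\subseteq[q']$ there are sets $U_j\subseteq C_j$ $(j\in J)$ of size at least $\alpha/P$ with the following property. If $T$ is a template on $J$ and $T(h\one)$ appears in $(U_j)_{j\in J}$, then for every $a$, every $a$-profile of $T$ is $a$-heavy.
\end{claim}
\begin{proofclaim}
Start with subsets of size $K^\tau N$, where $N:=\lfloor\eps n/K^{r+\tau}\rfloor\ge\alpha/P$. Consider in turn each template $T$ on $J$ having an $a$-profile $p$ that is not $a$-heavy. By Lemma~\ref{lem:colourweights} we can pass to subsets that are $K$ times smaller and contain no copy of $H_a$ with profile $p$ in the relevant colour. Then $T(h\one)$ does not appear in them. There are at most $\tau$ such steps.
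\end{proofclaim}

For each $i$, consider the polytope of all $(w,\lambda)$, with $w\in[0,1]^{q'}$ and $\lambda\ge0$ supported on $I_i$ of norm $1$, such that $w\cdot p\ge\lambda_a$ for all $a\in I_i$ and all $a$-heavy $p$. It contains $(\tilde w_i,\tilde\lambda_i)$. Let $(w_i,\lambda_i)$ be a vertex minimising $w\cdot\tilde x-\lambda\cdot\m'$, and let $W:=(w_i,\lambda_i)_i$.

As $\alpha/P\ge\Ram(h)$, Claim~\ref{claim:clean} with $J=[q']$ shows that $W$ is a cover of some template. It is basic by Fact~\ref{fact:cramer}. By~\eqref{eq:approx} and Proposition~\ref{prop:frames}(i),
$$(1-\eps)n\le\phi_W(\m')\le\phi_W(\m)+M\eps n.$$
The function $\phi-\phi_W$ is non-negative and linear on the cone of the frame. Using $n\ge\phi(\m)-r$, we get
$$\alpha\bigl(\phi(u)-\phi_W(u)\bigr)\le\phi(\m)-\phi_W(\m)\le2M\eps\,\phi(\m)+r\le\frac{\alpha}{4M}+r<\frac\alpha M.$$
So $\phi_W(u)=\phi(u)$ by Proposition~\ref{prop:frames}(ii).

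Let $x^*$ be an optimal vertex of the program for $\phi_W(u)$, and let $J$ be its support. Then $1\le|J|\le r$. By Fact~\ref{fact:cramer} there is an integer $L_0\le h^{O(1)}$ such that the entries of $L_0x^*$ on $J$ are integers, each at least $h$. Take the sets $(U_j)_{j\in J}$ from Claim~\ref{claim:clean}. If $T(h\one)$ appears in them, then the restriction of $W$ to $J$ is a cover of $T$. By Lemma~\ref{lem:balance}, $T(L_TL_0x^*)$ is then an $L_TL_0u$-gadget for some $L_T\le h^{O(1)}$. Let $L$ be the product of $L_0$ and these at most $\tau$ numbers $L_T$, and let $x$ be the restriction of $Lx^*$ to $J$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:constant} and~\ref{thm:general}}\label{sec:proofs}
We first dispose of isolated vertices. Let $F'_i$ be $F_i$ with its isolated vertices deleted, and let $n_0:=\max_i|F_i|$. A monochromatic clique on $n_0-1$ vertices, in a suitable colour, is good for the $F_i$. A colouring that is good for the $F'_i$ is good for the $F_i$, and the converse holds for colourings on at least $n_0$ vertices. So either a monochromatic clique is extremal, or it suffices to treat the $F'_i$.

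Thus we may assume that $F_i=F_i(\m+\one)$ in the setting of Section~\ref{sec:gadgets}. If the $H_a$ with $a\in I_i$ are the different components of $F_i$, then only finitely many settings arise for given $k,r,h$. For the second statement of Theorem~\ref{thm:general}(i) we take the given graphs as the $H_a$, so that $d\le rt$.

\subsection{Proof of Theorems~\ref{thm:constant} and~\ref{thm:general}(i)}
The strategy is to delete gadgets until a bounded colouring is left. Lemma~\ref{lem:key} and Ramsey's theorem supply gadgets at once. For the exponential bound we need more care, because the blow-up $T(x)$ may be too large to appear in a colouring of order $2^{O(h)}$. We therefore embed only the edges that the tilings use.

\begin{lemma}\label{lem:find}
There is $\alpha^*\ge P\Ram(h)$, depending only on $k,r,d,h$, such that in Lemma~\ref{lem:key}, if $\alpha\ge\alpha^*$, then $G$ contains an $Lu$-gadget. If $k=2$, we may take $\alpha^*\le2^{O(h)}$.
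\end{lemma}
\begin{proof}
In general $\alpha^*:=P\Ram(P)$ works, since then some $T(P\one)$ appears in $(U_1,\dots,U_q)$.

Let $k=2$, and relabel so that $x_1\le\dots\le x_q$. Put $\Delta:=7r^3h$ and $Q:=\max\{2^\Delta,P\}$. For a suitable $\alpha^*\le 2^{O(h)}$ we may apply Lemma~\ref{lem:embed}, obtaining $T$ and $V_1,\dots,V_q$. As $\Delta\ge qh$, the blow-up $T(h\one)$ appears in $(U_1,\dots,U_q)$. So $T(x)$ is an $Lu$-gadget. Let $X_1,\dots,X_q$ be its classes, each with a fixed linear order.

For each colour $i$, partition the vertices of $T(x)$ into \emph{$i$-pieces}: the copies of the $H_a$ in a copy of $F_i(Lu)$ of colour $i$, and the remaining single vertices. Order the $i$-pieces by applying Lemma~\ref{lem:steinitz}(i) to their profiles. Vertices in the same class are interchangeable, so we may assume that the $i$-pieces occupy consecutive intervals of each $X_j$, in this order. Let $F^*$ be the spanning coloured subgraph of $T(x)$ formed by these $r$ copies. It suffices to embed $F^*$ in $G$, preserving colours.

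If $X_j$ has colour $i$ inside it, call the non-empty intersections of $X_j$ with the $i$-pieces \emph{cells}. The cells partition $X_j$ into intervals of size at most $h$, and every edge of $F^*$ inside $X_j$ lies in a cell.

Fix a cell $Y\subseteq X_j$ and any colour $i'$. Let $\sigma$ be the sum of the profiles of the $i'$-pieces, from the first that meets $Y$ to the last. Then $\sigma_j\le3h$. As $\sigma$ is a difference of two partial sums, it is within $2qh$ of $\theta x$ in each coordinate, for some $\theta\ge0$. So for $j'<j$,
$$\sigma_{j'}\le\theta x_{j'}+2qh\le\theta x_j+2qh\le\sigma_j+4qh\le7qh.$$
Summing over $i'$ and $j'$, we see that $Y$ has at most $\Delta$ neighbours in $X_1\cup\dots\cup X_{j-1}$ in $F^*$. We can therefore embed the cells one at a time, in increasing order of $j$, placing $X_j$ in $V_j$. At each step we use Lemma~\ref{lem:embed}, with $S$ the image of these neighbours and $Z$ the set of used vertices.
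\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:constant} and~\ref{thm:general}(i)]
Let $G$ be $\m$-free with $g(\m)$ vertices, and write $\m=\sum_t\alpha_tu_t$ for a frame. While the largest coefficient is at least $\alpha^*$, delete a gadget given by Lemma~\ref{lem:find} and lower that coefficient by $L$. By Observation~\ref{obs:remove} the surplus never changes. We end with an $\m^0$-free colouring, where $\|\m^0\|\le dM\alpha^*$. Its surplus is at most its order, so by Proposition~\ref{prop:bounds}
$$g(\m)-\phi(\m)\le g(\m^0)\le h(dM\alpha^*+d)+\Ram(h).$$
The right-hand side is independent of $\m$, and it is $2^{O(h)}$ if $k=2$. Proposition~\ref{prop:bounds} also gives $\phi(\m)-r\le f(F_1,\dots,F_r)\le g(\m)$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}(ii)}
We split an extremal colouring into gadgets and a bounded remainder $E$. We then replace all the gadgets by copies of a few that are homogeneous to each other and to $E$.

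\begin{proof}
Fix the setting and put $L:=P!$. Lemma~\ref{lem:key} and Fact~\ref{fact:ramsey} have the following consequence. For every $\Lambda'\in\N$, if $\alpha$ is sufficiently large, then $G$ contains a blow-up $T(\Lambda'x)$ with at most $r$ classes, where $x\ge h\one$ and $T(x)$ is an $Lu$-gadget.

A \emph{scheme} consists of a frame, a set $J\subseteq[d]$, a vector $\m^0\in\N_0^d$, a template $T^*$, and non-negative integer vectors $x^0$ and $x^t$ $(t\in J)$ such that each $T^*(x^t)$ is an $Lu_t$-gadget. For $\beta\in\N_0^J$ put
$$G(\beta):=T^*\Bigl(x^0+\sum_{t\in J}\beta_tx^t\Bigr)\qquad\text{and}\qquad\m(\beta):=\m^0+\sum_{t\in J}\beta_tLu_t.$$
Call $\beta$ \emph{safe} if $G(\beta)$ is $\m(\beta)$-free. By Observation~\ref{obs:remove}, lowering entries of a safe vector keeps it safe. For any $B$, there are only finitely many schemes in which $\|\m^0\|$, $\|x^0\|$ and the number of classes are at most $B$. Hence there is $\Lambda=\Lambda(B)\in\N$ such that in each of them
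\begin{equation}\label{eq:safe}
\text{if $\Lambda\one$ is safe, then every $\beta$ is safe.}
\end{equation}

Choose constants $A_0<A_1<\dots<A_{d+1}$, with $A_0$ sufficiently large and each one sufficiently large in terms of the previous one. Let $G$ be $\m$-free with $g(\m)$ vertices, and write $\m=\sum_t\alpha_tu_t$ for a frame. For some $\ell\le d$, no $\alpha_t$ lies in $[A_\ell,A_{\ell+1})$. Put $J:=\{t:\alpha_t\ge A_{\ell+1}\}$. In terms of $A_\ell$, choose $B$ large, then $\Lambda:=\Lambda(B)$, and then $\Lambda'$ large. We may assume that $A_{\ell+1}$ is large in terms of all of these.

While the largest current coefficient, say that of $u_t$, is at least $A_\ell$, do the following. If $t$ is selected for the first time, then its coefficient is still at least $A_{\ell+1}$. In that case delete a blow-up $T_t(\Lambda'x^t)$ as in the first paragraph, which is a union of $\Lambda'$ many $Lu_t$-gadgets. Otherwise delete a single $Lu_t$-gadget. Then lower the coefficient accordingly. The surplus does not change, so the process can be continued to the end, and the selected indices are exactly those in $J$.

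Let $E$ be the set of remaining vertices and $\m^0$ the remaining vector. Let $\beta^*_t$ be the total number of $Lu_t$-gadgets deleted for the index $t$. We have $\|\m^0\|\le dMA_\ell$ and $|E|\le g(\m^0)$, so we may assume that $\|\m^0\|\le B$ and $|E|+dr\le B$.

By Fact~\ref{fact:ramsey}, the blow-ups $T_t(\Lambda'x^t)$ contain blow-ups $T_t(\Lambda x^t)$ which, together with the vertices of $E$ as singleton classes, form a blow-up of a single template $T^*$. This defines a scheme, where $x^0$ is the indicator vector of the singleton classes. In it, $\m(\beta^*)=\m$ and $|G(\beta^*)|=|G|$.

The colouring $G(\Lambda\one)$ is obtained from $G$ by deleting $\beta_t^*-\Lambda$ many $Lu_t$-gadgets for each $t\in J$. So $\Lambda\one$ is safe, and by~\eqref{eq:safe} so is $\beta^*$. Thus $G(\beta^*)$ is an $\m$-free blow-up with $g(\m)$ vertices. It has at most $B$ classes, and $B$ is bounded independently of $\m$.
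\end{proof}

\section{Proof of Theorem~\ref{thm:periodic}}\label{sec:periodic}
Now let $k=2$, $d=r$, $I_i=\{i\}$, $H_1=\dots=H_r=H$ and $h=|H|$. We abbreviate the vector $m\one$ to $m$, so that $g(m)=R_r((m+1)H)-1$. We use the frame $(\one,\dots,\one)$. Put $c:=\phi(\one)\le r^2h$ and
$$\gamma(m):=g(m)-cm\ge-r.$$
Call a quantity \emph{moderate} if it is at most $2^{h^{O(1)}}$. We first show that $\gamma$ is eventually non-increasing along residue classes.

\begin{lemma}\label{lem:period}
There are a positive integer $L\le h^{O(1)}$ and a moderate $m_1\ge L$ such that, for $m\ge m_1$, every $m$-free colouring with surplus at least $-r$ contains an $L$-gadget. In particular, $\gamma(m)\le\gamma(m-L)$ for $m\ge m_1$.
\end{lemma}
\begin{proof}
Consider the templates $T$ with at most $r$ classes such that some blow-up $T(x_T)$ is an $L_T$-gadget with $1\le L_T\le P$. Fix such $x_T$ and $L_T$ for each of them, and let $L$ be the product of the $L_T$. Put $b:=\lceil cL\rceil+h$ and $m_1:=L+P\Ram(b)$. Then some $T(b\one)$ appears in the sets given by Lemma~\ref{lem:key}. This $T$ is one of our templates, and $T(b\one)$ contains the $L$-gadget $T((L/L_T)x_T)$. The last statement follows from Observation~\ref{obs:remove}.
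\end{proof}

For the reverse inequality we enlarge an extremal colouring, as in the proof of Theorem~\ref{thm:general}(ii). We can no longer afford a blow-up that is homogeneous to all of $E$. Instead we use blow-ups that are homogeneous to small subsets of $E$, together with an absorbing set in the sense of~\cite{RRS}; absorbers are also central in~\cite{BS}.

\begin{lemma}\label{lem:pump}
There is a moderate $m_2\ge m_1$ such that the following holds for every $m\ge m_2$. There are $m_0\equiv m\pmod L$, a positive multiple $L'$ of $L$, a template $T'$ on $[q]$ with $q\le r$, a vector $x\in\N^q$, and colourings $G(\beta)$ for $\beta\in\N$, such that
\begin{itemize}
\item $G(\beta)$ consists of $T'(\beta x)$ and a fixed set $E$, each vertex of which is joined to each class in a single colour;
\item $G(\beta)$ is $(m_0+\beta L')$-free and has $c(m_0+\beta L')+\gamma(m)$ vertices.
\end{itemize}
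\end{lemma}
\begin{proof}
Let $G$ be $m$-free with $g(m)$ vertices. Take $x$ and $U_1,\dots,U_q$ from Lemma~\ref{lem:key}. We may assume that the $U_j$ have a common size $n\ge m/P$. After multiplying $x$ by $L$, there is a multiple $L'$ of $L$ such that every blow-up $T(x)$ appearing in $(U_1,\dots,U_q)$ is an $L'$-gadget. We call these blow-ups \emph{bricks}. Put $\xi:=\|x\|=cL'\le h^{O(1)}$, and define
\begin{gather*}
\Lambda:=(\xi+2qh+1)^q,\qquad b:=h\Lambda,\qquad e:=h(rm_1+r)+\Ram(h),\\
K:=2(re+1)^b,\qquad N_0:=\max\{\Ram(b),(m_1+1)b\},\qquad z:=K^\tau N_0.
\end{gather*}
Here $b\le h^{O(1)}$, and all these numbers are moderate. We take $m_2$ large enough that $m$ and $n$ exceed the moderate quantities arising below.

\begin{claim}\label{claim:absorb}
There are disjoint sets $A,Z\subseteq\bigcup_jU_j$ of moderate size, where $Z$ has profile $zx$, with the following property. If the profile of $Z'\subseteq Z$ is an integer multiple of $x$, then $A\cup Z'$ can be partitioned into bricks.
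\end{claim}
\begin{proofclaim}
Put $N_1:=\Ram(\xi^2+1)$. A uniformly random set of profile $\xi x+\one$ can be generated by first choosing random $N_1$-subsets of the $U_j$. So there is a template $T$ such that this set spans $T(\xi x+\one)$ with probability at least $2\delta:=N_1^{-(\xi^2+q)}/\tau$. Note that $1/\delta$ is moderate.

Let $\Omega$ be the family of sets of profile $\xi x$. For $X\in\Omega$, let $\Gamma(X)$ consist of the vertices $v\in U_j\setminus X$, for all $j$, such that $X\cup\{v\}$ spans $T(\xi x+e_j)$. As $n$ is large, the average of $\prod_j(|\Gamma(X)\cap U_j|/n)$ is at least $\delta$. By averaging, this remains true for some subsets of the $U_j$ of size $n':=\lceil2z\xi\delta^{-\xi}\rceil$, with $n'$ in place of $n$.

Apply Lemma~\ref{lem:drc} to these subsets with $\Delta=\xi$. We obtain a set $Z$ of profile $zx$ in which each set $Y$ of profile $x$ lies in $\Gamma(X)$ for at least a $\delta/(4(qn'+1))$-proportion of all $X\in\Omega$. There are moderately many sets $Y$, and each vertex lies in at most a $(\xi^2/n)$-proportion of the members of $\Omega$. So we can greedily choose pairwise disjoint sets $X_Y\in\Omega$, disjoint from $Z$, with $Y\subseteq\Gamma(X_Y)$. Let $A$ be their union.

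Each $X_Y$ is a union of $\xi$ bricks. Also $X_Y\cup Y$ is a union of $\xi+1$ bricks, since we can split it into sets of profile $x$ with at most one vertex of $Y$ in each. To partition $A\cup Z'$, split $Z'$ into sets $Y$ of profile $x$ and join each of them to its own $X_Y$.
\end{proofclaim}

Delete $A\cup Z$, which is a union of bricks. Then delete $L$-gadgets using Lemma~\ref{lem:period}, until the remaining set $E$ spans an $m_0$-free colouring with $0\le m_0<m_1$. We have $m_0\equiv m\pmod L$ and $|E|=cm_0+\gamma(m)$, and $|E|\le e$ by Proposition~\ref{prop:bounds}. By Claim~\ref{claim:absorb} and Observation~\ref{obs:remove},
\begin{equation}\label{eq:free}
\text{$G[E\cup Y]$ is $(m_0+\beta L')$-free for every $\beta\in\N_0$ and every $Y\subseteq Z$ of profile $\beta x$.}
\end{equation}

By Lemma~\ref{lem:robust} there are a template $T'$, an integer $N\ge N_0$ and sets $V_j\subseteq Z\cap U_j$ of size $KN$ such that $T'(b\one)$ appears in every choice of $N$-subsets. Say that two vertices \emph{agree} on $S\subseteq E$ if they are joined to each vertex of $S$ in the same colour. There are at most $(re+1)^b=K/2$ ways to choose a set $S\subseteq E$ with $|S|\le b$ and a colour for each of its vertices. So fewer than $KN$ vertices of $V_j$ agree, on some such $S$, with fewer than $2N$ vertices of $V_j$. Hence there is $v_j\in V_j$ that agrees with at least $2N$ vertices of $V_j$ on every $S\subseteq E$ with $|S|\le b$.

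Let $G(\beta)$ consist of $G[E]$ and $T'(\beta x)$, where each vertex of the $j$th class is joined to $E$ in the same way as $v_j$. It has the required order. Suppose that it contains $m_0+\beta L'+1$ disjoint copies of $H$ in one colour, of which $n_E$ lie inside $E$.

Consider the other copies and the uncovered vertices of $T'(\beta x)$. Their profiles in $T'(\beta x)$ sum to $\beta x$, so Lemma~\ref{lem:steinitz}(ii) splits them into groups of size at most $\Lambda$. If a group has total profile $\beta'x$, define its \emph{excess} to be its number of copies of $H$ minus $\beta'L'$. The excesses are integers with sum $m_0+1-n_E$. So we can select at most $m_0+1$ groups whose total excess is at least $m_0+1-n_E$.

A selected group uses a set $S$ of at most $b$ vertices of $E$, and at most $b$ other vertices. We embed the selected groups in $G$ one at a time, fixing $E$. At most $(m_0+1)b\le N$ vertices outside $E$ are ever used. So each $V_j$ has at least $N$ unused vertices that agree with $v_j$ on $S$. These contain $T'(b\one)$, in which we place the part of the group outside $E$.

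Together with the $n_E$ copies inside $E$, this gives a set $Y\subseteq Z$ of some profile $\beta''x$ such that $G[E\cup Y]$ contains at least $m_0+\beta''L'+1$ disjoint copies of $H$ in one colour. This contradicts~\eqref{eq:free}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Let $m\ge m_2$, apply Lemma~\ref{lem:pump}, and take $\beta$ with $m_0+\beta L'\ge m+L$. Since $m_0+\beta L'\equiv m\pmod L$, Lemmas~\ref{lem:pump} and~\ref{lem:period} give
\begin{equation}\label{eq:chain}
\gamma(m)\le\gamma(m_0+\beta L')\le\gamma(m+L)\le\gamma(m).
\end{equation}
Hence $g(m+L)=g(m)+cL$. In particular, $c$ is rational.
\end{proof}

\section{Cliques and stars}\label{sec:examples}
\subsection{Lower bounds for cliques}
Let $r,h\ge3$. As in~\cite[Appendix]{FMT}, take vertices $v_1,\dots,v_r$, with indices modulo $r$. Give each edge $v_iv_j$ one of the colours $i-1$ and $j-1$ that is not in $\{i,j\}$. Each colour then forms a star. Add a colouring on $R_r(K_{h-1})-1$ vertices with no monochromatic $K_{h-1}$, and join all of it to each $v_j$ in colour $j-1$. This shows that $\rho_r(h)\ge r-1+R_r(K_{h-1})$.

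Now take a colouring attaining $\rho_r(h)$, and replace each $v_i$ by a clique of colour $i$ on $hm-1$ vertices. Every $K_h$ of colour $i$ lies inside that clique. Hence, for all $m$,
\begin{equation}\label{eq:cliquelower}
R_r(mK_h)\ge rhm-2r+\rho_r(h)+1\ge r(hm-1)+R_r(K_{h-1}).
\end{equation}
Clearly $f_r(m,K_h)\le r(hm-1)$. So by the bound of Erd\H{o}s~\cite{Erd},
$$R_r(mK_h)-f_r(m,K_h)\ge R_r(K_{h-1})\ge2^{(h-1)/2}.$$
For $r=2$ and large $m$ the same follows from~\eqref{eq:BS}, since $f_2(m,K_h)=(2h-1)m-2$ (see~\cite{FMT}). Thus the error term in Theorem~\ref{thm:constant} must be exponential.

\subsection{Proof of Corollary~\ref{cor:cliques}}
Let $m\ge m_2$, take $G(\beta)$ from Lemma~\ref{lem:pump} with $\beta$ large, and put $n:=m_0+\beta L'+1$. By~\eqref{eq:chain}, $G(\beta)$ has exactly $R_r(nK_h)-1$ vertices. Each of its at most $r$ classes has fewer than $hn$ vertices. So by~\eqref{eq:cliquelower} there are exactly $r$ classes $V_1,\dots,V_r$, and $hn-|V_i|$ is bounded independently of $\beta$.

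Pick $v_i\in V_i$. As there is no monochromatic $nK_h$ and $\beta$ is large, the classes have distinct colours, say $V_i$ has colour $i$. For the same reason no edge $v_iv_j$ has colour $i$, and $\{v_1,\dots,v_r\}$ contains no monochromatic $K_h$.

Let $E_i$ be the set of vertices of $E$ joined to $V_i$ in colour $i$, and put $E':=E\setminus\bigcup_iE_i$. In $E'\cup\{v_1,\dots,v_r\}$, take a maximal family of monochromatic copies of $K_h$ that are disjoint within $E'$. Let $n_i$ be the number of them with colour $i$. By maximality, at most $\rho_r(h)-r$ vertices of $E'$ are uncovered.

The $n_i$ copies of colour $i$ avoid $v_i$, and they can be made disjoint by using different vertices of each $V_j$. Also, $V_i\cup E_i$ contains $\lfloor|V_i\cup E_i|/h\rfloor$ disjoint copies of $K_h$ in colour $i$. Hence $|V_i\cup E_i|+hn_i\le hn-1$. Summing over $i$ gives $|G(\beta)|\le rhn-2r+\rho_r(h)$, so equality holds by~\eqref{eq:cliquelower}. As this is true for all large $\beta$, we get $c=rh$ and $\gamma(m)=rh-2r+\rho_r(h)$. This is the stated formula.

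Finally let $r=h=3$. The edge $v_iv_j$ must have the third colour. To avoid monochromatic triangles, any further vertex must be joined to $(v_1,v_2,v_3)$ in colours $(2,3,1)$ or $(3,1,2)$. Two vertices of the same type create a monochromatic triangle, while one of each type does not. Thus $\rho_3(3)=5$.\qed

\subsection{A periodic term is necessary}
By~\cite[Theorem~1.9]{FMT} and the lower bound preceding it, $R_3(mK_{1,4})$ equals, up to $o(m)$, the largest $n$ with the following property. There are sets $X_i,Y_i\subseteq V(K_n)$ with $5|X_i|+|Y_i|<5m$, for $i\in[3]$, such that these sets cover $V(K_n)$ and every edge meets some $X_i$ or lies inside some $Y_i$.

If every vertex outside $\bigcup_iX_i$ lies in at least two of the $Y_i$, then $n\le15m/2$. This is asymptotically attained by taking three equal parts and letting the $Y_i$ be the unions of two of them. Otherwise all vertices outside $\bigcup_iX_i$ lie in a single $Y_i$, and $n\le7m$. So $c=15/2$ for $H=K_{1,4}$ and $r=3$, and the integer $L$ in Theorem~\ref{thm:periodic} must be even.

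\end{document}
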